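\documentclass[11pt]{article}
\usepackage{palatino,braket,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ENC}{\mathrm{ENC}}
\newcommand{\DEC}{\mathrm{DEC}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Superpolynomial Converse Bounds for Distributed Quantum Storage with Local Logical Gates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
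In distributed quantum storage, a quantum message is spread over $N$ nodes and must be recoverable from each of a prescribed family of decoding sets. Sun and Jafar asked whether a nonzero capacity can be exponentially small in $N$. Known entropic converses give only polynomial decay, and known stronger bounds require linear structure. We prove a superpolynomial converse that requires no algebraic structure. Its only assumption is that each decoding set can update the stored message without communication among its nodes. On a family of storage graphs, the optimal rate of such codes is $N^{-(1/2+o(1))\log_2N}$. On the same graphs, a single nontrivial logical gate of this kind forces some node to hold $N^{(1/2-o(1))\log_2 N}$ qubits. For a narrower class, consisting of all stabilizer codes and a non-abelian extension of them, the worst-case rate is $2^{-\Theta(N)}$. The question for unrestricted codes remains open. We also determine the unrestricted capacity of every wheel graph, for arbitrary node sizes, which settles another problem of Sun and Jafar.
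\end{abstract}

\section{Introduction}

A quantum memory that is spread over many sites has to survive the loss of some of them, and the sets of sites that may fail together need not follow a threshold rule. Sun and Jafar \cite{SJ} formulated this as a Shannon theoretic problem. A storage graph lists the sizes of the nodes and the sets from which the message must be decodable, and the capacity is the largest relative size of the message. They found the capacity of several families of graphs. Among their open problems is an extremal one: with $N$ nodes of equal size, can the capacity be positive and yet exponentially small?

This is the quantum form of the share size problem in secret sharing. For arbitrary classical schemes, Csirmaz \cite{Csirmaz} found access structures of rate $O(\log N/N)$ and showed that Shannon-type inequalities cannot go below order $1/N$. Williamson \cite{Williamson} recently attained that limit. Sarvepalli \cite{Sarvepalli} proved the bound $O(\log N/N)$ for quantum schemes. Much more is known for linear schemes. Superpolynomial bounds were proved in \cite{BGW,Gal}, the latter by a rank method of Razborov \cite{Razborov}, and were extended to vector secrets in \cite{BBPT}. Exponential bounds followed in \cite{RPRC,PR}. These results reach quantum storage through the correspondence between linear schemes and stabilizer codes \cite{Smith,SongCao}. Their proofs count dimensions of vector spaces over a finite field, and a general quantum code has no such spaces.

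We show that an operational property can take the place of linearity. In any code, a decoding set can apply a logical gate by decoding coherently, applying the gate, and undoing the decoder. This ordinarily requires its nodes to communicate. We call a logical gate \emph{local} if every decoding set can apply it with no communication. For instance, the logical Pauli gates of a stabilizer code are local. Our main result is that, on suitable graphs, local gates are possible only at a superpolynomial cost in storage.

Let us illustrate the argument on six nodes $\alpha,\beta,1,2,t_1,t_2$, with decoding sets
\begin{equation}\label{eq:small}
\begin{aligned}
e_0&=\{\alpha,t_1,t_2\},& e_1&=\{\alpha,1,t_1\},& e_2&=\{\alpha,2,t_2\},\\
f_0&=\{\beta,t_1,t_2\},& f_1&=\{\beta,1,t_2\},& f_2&=\{\beta,2,t_1\}.
\end{aligned}
\end{equation}
Suppose that $e_1$ is asked to apply a local gate, but only $t_1$ carries out its part. The result is no longer a codeword. However, $f_0$ and $f_2$ meet $e_1$ only in $t_1$, so they see a correctly updated codeword. The set $f_1$ does not contain $t_1$, so it sees the old codeword. By combining such incomplete updates from $e_0,e_1,e_2$, we can make $f_0,f_1,f_2$ see three independently chosen messages. All three choices have then been written into the two nodes $t_1,t_2$, which must be large enough to hold them. In our larger graphs, fewer than $N$ nodes are made to hold $N^{\Omega(\log N)}$ such choices.

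The combinatorial pattern is that of Razborov and G\'al \cite{Razborov,Gal}, and the last step is a random access argument in the style of Nayak \cite{Nayak}. The new step is the use of incomplete updates, which makes the pattern apply to arbitrary quantum states and channels. The result also belongs with the Eastin--Knill theorem \cite{EK} and its quantitative versions \cite{Faist}. Those results exclude continuous groups of transversal gates. Here even a gate of order two is costly, when it is available on every decoding set.

We prove two further theorems. The first is an exponential converse for stabilizer codes and for a class of codes whose logical operators are built from non-abelian groups. It combines the orbit method of representation theory with the method of Pitassi and Robere \cite{PR}. The second shows that the wheel bound of \cite{SJ} is tight for every wheel graph. The wheel theorem places no restriction on the code. The two converse theorems do, so they fall short of a full answer to the extremal question.

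\bigskip
{\it Notation:} We write $[N]=\{1,\dots,N\}$ and $[i:j]=\{i,\dots,j\}$. The dimension of a quantum system $Q$ is $|Q|$. For $b\subseteq[N]$, $Q_b$ is the composite of the systems $Q_n$, $n\in b$, and $\Tr_b$ is the partial trace over it. The von Neumann entropy and mutual information are $H$ and $I$. Logarithms are binary unless a base is shown. The number of nonzero entries of a vector $\mu$ is $\wt(\mu)$.

\section{Problem Statement}

\subsection{Preliminaries}\label{sec:prelim}

We use the model of \cite{SJ}. A storage graph $\cG=((\lambda_1,\dots,\lambda_N),\cE)$ consists of node sizes and a family $\cE$ of subsets of $[N]$, the decoding sets. A code consists of a channel $\ENC$ from a message system $Q_0$ to $Q_{[N]}$ and, for each $e\in\cE$, a channel $\DEC^e$ from $Q_e$ to $Q_0$, such that
\[
\DEC^e\circ\Tr_{[N]\setminus e}\circ\ENC=\mathrm{id}_{Q_0}.
\]
All systems are finite dimensional. The code achieves rate $\lambda_0$ if, for some $\kappa>0$, we have $\log|Q_0|=\kappa\lambda_0$ and $\log|Q_n|\le\kappa\lambda_n$ for all $n\in[N]$. The capacity $C(\cG)$ is the supremum of achievable rates. A subscript $u$ means that $\lambda_1=\dots=\lambda_N=1$. We allow one decoding set to contain another, since the larger set adds no constraint.

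Two facts from \cite{SJ} will be used for achievability.
\begin{enumerate}
\item \cite[Theorem 2]{SJ} Suppose that an injective $\F_q$-linear map takes a uniform secret and independent uniform noise to shares $Y_1,\dots,Y_N$. Suppose that for each $e\in\cE$, the shares in $e$ determine the secret and the shares outside $e$ are independent of it. Then there is a CSS code for $\cE$ with one message qudit per secret symbol and one storage qudit per share symbol.
\item \cite[Corollary 2 and its proof]{SJ} The capacity is positive if and only if every two decoding sets intersect. In that case, sharing the secret additively within each decoding set gives a CSS code of uniform rate at least $1/|\cE|$.
\end{enumerate}
From now on, every two decoding sets are assumed to intersect.

\subsection{Local Logical Gates}

\begin{definition}[Non-signalling channel \cite{BGNP}]
A channel $\cN$ from $Q_e$ to itself is \emph{non-signalling} if for every $b\subseteq e$ there is a channel $\cN_b$ from $Q_b$ to itself with
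\begin{equation}\label{eq:ns}
\Tr_{e\setminus b}\circ\,\cN=\cN_b\circ\Tr_{e\setminus b}.
\end{equation}
\end{definition}

Every operation that the nodes can perform without communicating is non-signalling. This includes transversal unitaries, and arbitrary local channels assisted by any amount of shared randomness and entanglement.

\begin{definition}[Local gate]
A unitary $U$ on $Q_0$ is a \emph{local gate} of a code if for every $e\in\cE$ there is a non-signalling channel $\cN^{e,U}$ on $Q_e$ such that
\begin{equation}\label{eq:gate}
(\cN^{e,U}\otimes\mathrm{id})(\ENC(\rho))=\ENC(U\rho U^\dagger)\qquad\text{for all }\rho.
\end{equation}
The code is \emph{locally updatable} if there are a state $\ket\phi$ and local gates $U_1,\dots,U_{|Q_0|}$ such that the states $U_j\ket\phi$ form an orthonormal basis of $Q_0$.
\end{definition}

No assumption is made on the dimensions of the nodes, the form of the codewords or the decoders. The encoder may output mixed states, and the gates need not commute. Every stabilizer code is locally updatable, because the cleaning lemma \cite{BT} represents each logical Pauli operator by a product of Pauli operators on any given decoding set. Section \ref{ex:read} gives another sufficient condition.

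The exponential converse concerns the following smaller class.

\begin{definition}[Nilpotent code]\label{def:nil}
Let $p$ be prime. Consider a code that encodes $K$ qudits of dimension $p$ isometrically. Suppose that on each decoding set $e$, each of the $2K$ logical Pauli generators is represented, up to a phase, by a product $\bigotimes_{n\in e}g_n$ of unitaries. The code is \emph{nilpotent} if these representatives can be chosen so that one of the following holds.
\begin{enumerate}
\item[(a)] Every node consists of $p$-dimensional qudits, and every $g_n$ is a Pauli operator.
\item[(b)] At every node $n$, the factors $g_n$ generate a finite group $G_n$ of exponent dividing $p$ and of nilpotency class less than $p$.
\end{enumerate}
\end{definition}

Case (a) covers stabilizer codes over every finite field. Case (b) allows, for example, all shifts $\ket v\mapsto\ket{v+w}$ on $\F_p^L$ together with all phase gates $\ket v\mapsto e^{2\pi i h(v)/p}\ket v$, where $h$ is a polynomial of degree at most $p-2$.

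Restricting the supremum in the definition of capacity to CSS, nilpotent and locally updatable codes gives
\[
C^{\rm css}(\cG)\le C^{\rm nil}(\cG)\le C^{\rm loc}(\cG)\le C(\cG).
\]

\section{Results}

\subsection{A Converse for Arbitrary Storage Graphs}

\begin{definition}[Split]
A \emph{split of order $r$} in $\cG$ consists of a set $\cT\subseteq[N]$ and decoding sets $e_1,\dots,e_r,f_1,\dots,f_r$ with two properties. First, each $e_i\cap f_j$ is either contained in $\cT$ or disjoint from $\cT$. Second, the $r\times r$ matrix
\[
{\bf M}_{ij}=\begin{cases}1,&e_i\cap f_j\subseteq\cT,\\0,&e_i\cap f_j\cap\cT=\emptyset\end{cases}
\]
has determinant $\pm1$.
\end{definition}

\begin{theorem}[Split Bound]\label{thm:split}
Suppose that $\cG$ has a split of order $r$ with node set $\cT$. For every code, all local gates $U_1,\dots,U_J$ of the code, and every pure state $\varphi$ of the message and a reference system $R$,
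\begin{equation}\label{eq:split}
r\cdot H\Big(\frac1J\sum_{j=1}^JU_j\varphi U_j^\dagger\Big)\le2\log|Q_\cT|.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:split}
For such a graph, let $\Lambda=\sum_{n\in\cT}\lambda_n$.
\begin{enumerate}
\item $C^{\rm loc}(\cG)\le2\Lambda/r$.
\item A code whose logical Pauli gates are all local has rate at most $\Lambda/r$.
\item A code with a local gate that is not a multiple of the identity has $\log|Q_\cT|\ge r/2$.
\end{enumerate}
\end{corollary}

The proofs are in Section \ref{sec:split}. For $r=1$ and $\cT=e_1\cap f_1$, the second statement takes the form of the intersection bound of \cite{SJ}. The gain comes from the fact that $r$ can be much larger than $N$.

\subsection{Rates of Certain Storage Graphs}

\subsubsection{Disjointness Graph $\mathcal D_k$}

Let $k\ge1$, $h=4^k$ and $T=5k^24^k$. Let $\mathcal S$ be the family of subsets of $[h]$ with at most $k$ elements. Fix sets $t_1,\dots,t_T\subseteq[h]$ such that
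\begin{equation}\label{eq:sep}
\text{for all disjoint }x,y\in\mathcal S,\text{ some }t_l\text{ satisfies }x\subseteq t_l\text{ and }y\cap t_l=\emptyset.
\end{equation}
Such sets exist by Section \ref{sec:disj}. The graph $\mathcal D_k$ has $N=2+h+T$ nodes: two nodes $\alpha,\beta$, one node for each element of $[h]$, and nodes $\tau_1,\dots,\tau_T$. Its decoding sets are
\begin{equation}\label{eq:disj}
e_x=\{\alpha\}\cup x\cup\{\tau_l:x\subseteq t_l\},\qquad
f_y=\{\beta\}\cup y\cup\{\tau_l:y\cap t_l=\emptyset\},\qquad x,y\in\mathcal S.
\end{equation}

\begin{theorem}\label{thm:disj}
Let $r=|\mathcal S|$. Then
\[
\frac1{2r}\le C_u^{\rm css}(\mathcal D_k)\le C_u^{\rm loc}(\mathcal D_k)\le\frac{2T}r,
\qquad\text{and hence}\qquad
C_u^{\rm loc}(\mathcal D_k)=N^{-(1/2+o(1))\log N}.
\]
Moreover, if a code for $\mathcal D_k$ has a local gate that is not a multiple of the identity, then some node holds at least $r/(2T)=N^{(1/2-o(1))\log N}$ qubits.
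\end{theorem}

The proof is in Section \ref{sec:disj}. The last statement holds even when the message is a single qubit.

\subsubsection{Flow Graph $\mathcal X_V$}

Fix a family of connected simple $\Delta$-regular expander graphs, with $\Delta$ constant \cite{HLW}. We need only the following property: for a constant $\epsilon>0$, in a member with $V$ vertices, at least $\epsilon V$ edges leave each set of $\lfloor V/2\rfloor$ vertices. Put $m=\lceil6^{1/\epsilon}\rceil$.

Take a member with vertex set $[V]$. Let $\cA$ be its set of arcs, with two arcs $uv$ and $vu$ for each edge. Let $\cA_u$ be the set of $2\Delta$ arcs that enter or leave $u$. For $s\in\{2,3\}$ and $z\in\Z_s^\cA$, define
\[
\ell_u(z)=\sum_{v:\,uv\in\cA}(z_{uv}-z_{vu})-{\bf1}[u=1]\ \in\Z_s .
\]
This depends only on the coordinates in $\cA_u$. For a table $y\in\Z_s^{\cA\times[m]}$ and a list $x$ of pointers in $[m]$, indexed by some of the arcs, let $y[x]$ be the vector with entries $y_{a,x_a}$.

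The graph $\mathcal X_V$ has nodes $\alpha,\beta$ and $(u,\xi)$ for $u\in[V]$, $\xi\in[m]^{\cA_u}$. Thus $N=2+Vm^{2\Delta}=\Theta(V)$. Its decoding sets are
\begin{align*}
e_x&=\{\alpha\}\cup\{(u,x|_{\cA_u}):u\in[V]\},&&x\in[m]^\cA,\\
f_{s,y}&=\{\beta\}\cup\{(u,\xi):\ell_u(y[\xi])\ne0\},&&s\in\{2,3\},\ y\in\Z_s^{\cA\times[m]}.
\end{align*}
Since $\sum_u\ell_u(z)=-1$ for every $z$, each $e_x$ meets each $f_{s,y}$. So every two decoding sets intersect.

\begin{theorem}\label{thm:flow}
$0<C_u^{\rm css}(\mathcal X_V)\le C_u^{\rm nil}(\mathcal X_V)\le N2^{-V}=2^{-\Omega(N)}$.
\end{theorem}

Every graph of positive capacity has $C_u^{\rm css}\ge1/|\cE|\ge2^{-N}$, so the bound is optimal up to the constant in the exponent. For stabilizer codes, an exponential bound is essentially a consequence of \cite{PR}, and our matrix argument is a short instance of their method, applied to the Tseitin equations modulo $s$ \cite{BGIP}. The new ingredient is Lemma \ref{lem:lin} in case (b). The proof is in Section \ref{sec:flow}.

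\subsubsection{Wheel Graph $\mathcal W_N$}

The wheel graph has decoding sets $\{1,i\}$ for $i\in[2:N]$, and $[2:N]$. Order the sizes so that $\lambda_2\le\dots\le\lambda_N$.

\begin{theorem}\label{thm:wheel}
For every $N\ge4$ and all node sizes,
\begin{equation}\label{eq:wheel}
C(\mathcal W_N)=C^{\rm css}(\mathcal W_N)=\min\Big(\lambda_1,\ \lambda_2,\ \min_{k\in[2:N-2]}\frac{\lambda_1+\dots+\lambda_k}{2k-1}\Big).
\end{equation}
\end{theorem}

The converse is \cite[Theorem 4]{SJ}, where achievability for $N\ge6$ with general sizes was left open. It is proved in Section \ref{sec:wheel}.

\section{Examples}

\subsection{A Split of Order Three}

In \eqref{eq:small}, take $\cT=\{t_1,t_2\}$. With rows $e_0,e_1,e_2$ and columns $f_0,f_1,f_2$,
\[
{\bf M}=\begin{pmatrix}1&1&1\\1&0&1\\1&1&0\end{pmatrix},\qquad
{\bf M}^{-1}=\begin{pmatrix}-1&1&1\\1&-1&0\\1&0&-1\end{pmatrix}.
\]
Each row of ${\bf M}^{-1}$ tells us how to change the message seen by just one decoding set. For the second row, the nodes in $\cT$ perform their part of $U$ on $e_0$, and then their part of $U^{-1}$ on $e_1$. The sets $f_0$ and $f_2$ see $U^{-1}U$, while $f_1$ sees $U$. By Corollary \ref{cor:split}, a code with local Pauli gates has uniform rate at most $2/3$ on this graph. The intersection bound gives only $1$.

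\subsection{Codes that Can Be Read by Local Measurements}\label{ex:read}

Suppose that $Q_0$ has a basis $\{\ket a\}$ indexed by a finite abelian group. Suppose also that on each decoding set, the nodes can make separate measurements whose outcomes sum to $a$ whenever $\ket a$ is stored. The measurements are arbitrary and may depend on the decoding set. Then the code is locally updatable.

To see this, make the measurements projective by adding a private ancilla at each node, and call the projectors $\Pi_{n,b}$. For a character $\chi$, node $n$ applies the unitary $\sum_b\chi(b)\Pi_{n,b}$ and discards its ancilla. The product of these unitaries multiplies the purified encoding of $\ket a$, together with the ancillas, by $\chi(a)$. By linearity, $\ket a\mapsto\chi(a)\ket a$ is a local gate. As $\chi$ varies, these gates take the uniform superposition to an orthonormal basis. Theorem \ref{thm:disj} therefore applies, however nonlinear the encoder and the measurements may be.

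\section{Proofs}

\subsection{Proof of Theorem \ref{thm:split} and Corollary \ref{cor:split}}\label{sec:split}

\begin{lemma}\label{lem:powers}
If $U$ is a local gate, then so is $U^c$ for every integer $c$.
\end{lemma}

\begin{proof}
By \eqref{eq:ns}, a composition of non-signalling channels is non-signalling. This settles $c\ge0$. The unitary group is compact, so $U^{-1}$ is a limit of positive powers of $U$. The set of channels on a finite dimensional system is also compact. Along a subsequence, the implementing channels and all their marginal channels therefore converge. Equations \eqref{eq:ns} and \eqref{eq:gate} pass to the limit, so $U^{-1}$ is local, and hence so are its powers.
\end{proof}

For a state $\sigma$ on $RQ_{[N]}$ and $f\subseteq[N]$, write $\sigma_f$ for its marginal on $RQ_f$. For a state $\psi$ on $RQ_0$, say that $f$ \emph{sees $\psi$ in $\sigma$} if $\sigma_f=\ENC(\psi)_f$. We omit identity channels on the remaining systems from the notation. The next lemma does not require $\sigma$ to be a code state.

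\begin{lemma}[Incomplete update]\label{lem:partial}
Let $U$ be a local gate, let $e\in\cE$, and let $\sigma'=\cN^{e,U}_{e\cap\cT}(\sigma)$. Suppose that $f$ sees $\psi$ in $\sigma$.
\begin{enumerate}
\item If $e\cap f\subseteq\cT$, then $f$ sees $U\psi U^\dagger$ in $\sigma'$.
\item If $e\cap f\cap\cT=\emptyset$, then $f$ sees $\psi$ in $\sigma'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\cN=\cN^{e,U}$. For $c\subseteq b\subseteq e$, two applications of \eqref{eq:ns} give
\[
\Tr_{b\setminus c}\circ\,\cN_b\circ\Tr_{e\setminus b}=\Tr_{e\setminus c}\circ\,\cN=\cN_c\circ\Tr_{b\setminus c}\circ\Tr_{e\setminus b}.
\]
The map $\Tr_{e\setminus b}$ is onto, so $\Tr_{b\setminus c}\circ\,\cN_b=\cN_c\circ\Tr_{b\setminus c}$. Taking $c=b\cap f$, we obtain for every state $\rho$ on $RQ_{[N]}$,
\begin{equation}\label{eq:marg}
\big(\cN_b(\rho)\big)_f=\cN_{b\cap f}(\rho_f).
\end{equation}
In particular $\sigma'_f=\cN_{e\cap f\cap\cT}(\sigma_f)$. In the second case this equals $\sigma_f$. In the first case,
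\[
\sigma'_f=\cN_{e\cap f}\big(\ENC(\psi)_f\big)\overset{\eqref{eq:marg}}=\big(\cN(\ENC(\psi))\big)_f\overset{\eqref{eq:gate}}=\ENC(U\psi U^\dagger)_f .
\]
The last step is valid in the presence of $R$ because \eqref{eq:gate} is an identity between linear maps.
\end{proof}

We now prove the theorem. Since $\det{\bf M}=\pm1$, the matrix ${\bf C}={\bf M}^{-1}$ has integer entries. Given a local gate $U$ and $l\in[r]$, apply the channels
\[
\cN^{e_i,\,U^{{\bf C}_{li}}}_{e_i\cap\cT},\qquad i=1,\dots,r,
\]
one after another. They exist by Lemma \ref{lem:powers}. Call their composition $\mathcal K_{l,U}$. It acts only on $Q_\cT$. By Lemma \ref{lem:partial}, it transforms the state seen by $f_{l'}$ by the unitary
\[
U^{\sum_i{\bf C}_{li}{\bf M}_{il'}}=\begin{cases}U,&l'=l,\\ \text{the identity},&l'\ne l.\end{cases}
\]

Let $X_1,\dots,X_r$ be independent classical random variables, each uniform on $[J]$, and let $X=(X_1,\dots,X_r)$. Prepare $RQ_{[N]}$ in the state
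\[
\sigma^X=\mathcal K_{r,U_{X_r}}\circ\dots\circ\mathcal K_{1,U_{X_1}}\big(\ENC(\varphi)\big).
\]
For every $l$, the set $f_l$ sees $U_{X_l}\varphi U_{X_l}^\dagger$ in $\sigma^X$. We bound $I(X;RQ_{[N]})$ from both sides.

Only $Q_\cT$ has been acted on, so the marginal on $RQ_{[N]\setminus\cT}$ does not depend on $X$. Thus
\begin{equation}\label{eq:upper}
I(X;RQ_{[N]})=I(X;Q_\cT\mid RQ_{[N]\setminus\cT})\le2\log|Q_\cT|.
\end{equation}
For the other direction, the chain rule, the independence of the $X_l$, and data processing give
\begin{equation}\label{eq:lower}
I(X;RQ_{[N]})=\sum_{l=1}^rI(X_l;RQ_{[N]}X_1\cdots X_{l-1})\ge\sum_{l=1}^rI(X_l;RQ_{f_l}).
\end{equation}
Applying $\DEC^{f_l}$ to $Q_{f_l}$ produces the pure state $U_{X_l}\varphi U_{X_l}^\dagger$. By data processing again, each term on the right of \eqref{eq:lower} is at least $H(\frac1J\sum_jU_j\varphi U_j^\dagger)$. Each decoder is used in its own term only, so the decoders never have to be run together. Combining \eqref{eq:upper} and \eqref{eq:lower} proves \eqref{eq:split}. \hfill\qed

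\medskip
For the corollary, we choose the state and the gates in three ways.
\begin{enumerate}
\item For a locally updatable code, take the state and gates in its definition. The entropy in \eqref{eq:split} is $\log|Q_0|=\kappa\lambda_0$, and $\log|Q_\cT|\le\kappa\Lambda$.
\item Take a maximally entangled $\varphi$ and all $|Q_0|^2$ Pauli gates. The entropy is $2\kappa\lambda_0$.
\item Let $\ket{v_1},\ket{v_2}$ be eigenvectors of the local gate $U$ with distinct eigenvalues. Take the state $(\ket{v_1}+\ket{v_2})/\sqrt2$ and $U_j=U^j$. As $J\to\infty$, the off-diagonal entries of the average state tend to zero, so its entropy tends to $1$. \hfill\qed
\end{enumerate}

\subsection{Proof of Theorem \ref{thm:disj}}\label{sec:disj}

First we show that \eqref{eq:sep} can be met. We have $r\le(h+1)^k\le e^{2k^2}$. Choose $t_1,\dots,t_T$ independently and uniformly among the subsets of $[h]$. For a fixed disjoint pair $x,y$, each $t_l$ works with probability at least $4^{-k}$. So \eqref{eq:sep} fails with probability at most $r^2e^{-T/4^k}\le e^{-k^2}<1$.

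Let $\cT=\{\tau_1,\dots,\tau_T\}$. If $x\cap y\ne\emptyset$, no $t_l$ both contains $x$ and avoids $y$, so $e_x\cap f_y=x\cap y$ is disjoint from $\cT$. If $x\cap y=\emptyset$, then $e_x\cap f_y$ is contained in $\cT$, and it is nonempty by \eqref{eq:sep}. All $e_x$ contain $\alpha$ and all $f_y$ contain $\beta$. Hence every two decoding sets intersect, and Section \ref{sec:prelim} gives $C_u^{\rm css}\ge1/(2r)$.

The matrix ${\bf M}$ has entries ${\bf M}_{xy}={\bf1}[x\cap y=\emptyset]$. By inclusion--exclusion,
\[
{\bf M}_{xy}=\sum_{w\in\mathcal S}{\bf1}[w\subseteq x]\,(-1)^{|w|}\,{\bf1}[w\subseteq y].
\]
When $\mathcal S$ is ordered by size, the inclusion matrix is triangular with unit diagonal. So $\det{\bf M}=\pm1$, and we have a split of order $r$. The first and third parts of Corollary \ref{cor:split} give the bounds $2T/r$ and $r/(2T)$.

Finally, $(h/k)^k\le r\le(h+1)^k$ gives $\log r=2k^2+O(k\log k)$. Also $\log N$ and $\log T$ are both $2k+O(\log k)$. Thus $\log r=(\frac12+o(1))(\log N)^2$, and the factor $2T$ is absorbed in the error term. \hfill\qed

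\subsection{Proof of Theorem \ref{thm:flow}}\label{sec:flow}

Consider a nilpotent code with $K\ge1$ message qudits of dimension $p$, and let $\omega=e^{2\pi i/p}$. Let $g^{e,i}=(g^{e,i}_n)_{n\in[N]}$ be the tuple of factors that represents the $i$th logical Pauli generator on $e$. We take $g_n^{e,i}$ to be the identity for $n\notin e$. The group commutator of the $i$th and $j$th logical generators is a scalar $\omega^{{\bf\Omega}_{ij}}$, and ${\bf\Omega}\in\F_p^{2K\times2K}$ is nonsingular.

\subsubsection{Linearization}

\begin{lemma}\label{lem:lin}
For each node $n$ there is a matrix ${\bf P}_n$ over $\F_p$, made of $2K\times2K$ blocks ${\bf P}_n(e,f)$ with $e,f\in\cE$, such that
\begin{equation}\label{eq:lin}
\rank{\bf P}_n\le2\log_p|Q_n|,\qquad{\bf P}_n(e,f)={\bf0}\ \text{ if }n\notin e\cap f,\qquad\sum_n{\bf P}_n(e,f)={\bf\Omega}.
\end{equation}
\end{lemma}

For case (b) we use two standard facts about a finite group $G$ of exponent dividing $p$ and class less than $p$.
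\begin{enumerate}
\item \emph{Lazard correspondence} \cite{Khukhro}. The set $G$ carries the structure of a Lie algebra over $\F_p$, whose zero is the identity. Subgroups are subalgebras, direct products are direct sums, and group homomorphisms are Lie homomorphisms. In a group of class at most two, the Lie bracket is the group commutator.
\item \emph{Orbit method} \cite{Kazhdan,BS,OV}. Each irreducible character of $G$, of degree $d$, has the form $g\mapsto d^{-1}\sum_{\eta\in O}\omega^{\eta(g)}$. Here $O$ is a set of $d^2$ linear functionals on the Lie algebra, namely a coadjoint orbit. For each $\eta\in O$, the bilinear form $(g,g')\mapsto\eta([g,g'])$ has rank $2\log_pd$.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{lem:lin}]
In both cases we set ${\bf P}_n(e,f)_{ij}=B_n(g_n^{e,i},g_n^{f,j})$, for a bilinear form $B_n$ of rank at most $2\log_p|Q_n|$. This gives the first two properties.

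In case (a), let $B_n$ be the symplectic form on the Pauli operators of node $n$, modulo phases. Commutator phases multiply over tensor factors, which gives the third property.

In case (b), let $G\le\prod_nG_n$ be generated by the tuples $g^{e,i}$. The code space is a representation $\pi$ of $G$. It is irreducible because the logical Pauli operators act irreducibly. Let $O$ be its orbit and fix $\eta\in O$. If $\pi(g)$ is the scalar $\omega^c$, the character formula says that the average of $\omega^{\eta'(g)}$ over $\eta'\in O$ equals $\omega^c$. All these terms have modulus one, so $\eta(g)=c$. The group $\pi(G)$ consists of multiples of Pauli operators and has class two. Therefore $\pi$ takes the Lie bracket $[g^{e,i},g^{f,j}]$ to the group commutator $\omega^{{\bf\Omega}_{ij}}$, and
\begin{equation}\label{eq:eta}
\eta([g^{e,i},g^{f,j}])={\bf\Omega}_{ij}.
\end{equation}

Next we split $\eta$ among the nodes. Decompose each $Q_n$ into irreducible representations of $G_n$. By the character formula, the character of $Q_{[N]}$ is a positive combination of functions $g\mapsto\omega^{\sum_n\eta_n(g_n)}$, where each $\eta_n$ lies in the orbit of a constituent of $Q_n$. The restriction of this character to $G$ is also a sum of irreducible characters of $G$, one of which belongs to $\pi$. Each of them has nonnegative Fourier coefficients on the additive group of the Lie algebra of $G$. So the coefficient of $\omega^\eta$ in the restriction is positive. By uniqueness of the Fourier expansion, some choice of the $\eta_n$ satisfies
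\[
\eta(g)=\sum_n\eta_n(g_n)\qquad\text{for all }g\in G.
\]
Put $B_n(g,g')=\eta_n([g,g'])$. Every constituent of $Q_n$ has degree at most $|Q_n|$, so $\rank B_n\le2\log_p|Q_n|$. The third property now follows from \eqref{eq:eta}.
\end{proof}

\subsubsection{The Rank Argument}

Choose $s\in\{2,3\}$ different from $p$, and a finite extension $\F$ of $\F_p$ containing a primitive $s$th root of unity $\zeta$. Ranks are unchanged by the extension. We use only the decoding sets $e_x$ and $f_y=f_{s,y}$. Put $D=\lfloor V/2\rfloor$. For $\mu\in\Z_s^V$ and $z\in\Z_s^\cA$, let
\[
\theta_\mu(z)=\zeta^{\sum_{a\in\cA}z_a+\sum_u\mu_u\ell_u(z)}=\zeta^{-\mu_1}\prod_{uv\in\cA}\zeta^{(1+\mu_u-\mu_v)z_{uv}}.
\]
Define matrices with rows indexed by $x$ and columns by $y$:
\[
{\bf W}(x,y)=\sum_{\wt(\mu)\le D}\theta_\mu(y[x]),\qquad
{\bf W}_u(x,y)=\sum_{\wt(\mu)=D,\ \mu_u=0}\theta_\mu(y[x]).
\]

\begin{lemma}\label{lem:W}
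These matrices have the following properties.
\begin{enumerate}
\item $\rank{\bf W}=m^{|\cA|}$.
\item $\rank{\bf W}_u\le2^{-V}m^{|\cA|}$ for every $u\in[V]$.
\item ${\bf W}(x,y)={\bf W}_u(x,y)$ whenever $\ell_u(y[x])\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first property, average $\theta_\mu(y[x])\,\theta_0(y[x'])^{-1}$ over all tables $y$. This is possible because $s$ is invertible in $\F$. By orthogonality of characters, the average vanishes unless $x=x'$ and $\mu_u=\mu_v$ on every arc. The expander is connected, so such a $\mu$ is constant. If also $\wt(\mu)\le D$, then $\mu=0$. Hence the average of ${\bf W}(x,y)\,\theta_0(y[x'])^{-1}$ is ${\bf1}[x=x']$, and ${\bf W}$ has full row rank.

For the second, let $\wt(\mu)=D$. At least $\epsilon V$ edges $\{v,w\}$ leave the support of $\mu$. On each of them, $\mu_v-\mu_w$ is nonzero, so it is $\pm1$ in $\Z_s$. One of the two exponents $1+\mu_v-\mu_w$ and $1+\mu_w-\mu_v$ is therefore zero. Thus $\theta_\mu(y[x])$ depends on at most $|\cA|-\epsilon V$ coordinates of $x$, and its matrix has at most $m^{|\cA|-\epsilon V}$ distinct rows. There are at most $3^V$ choices of $\mu$, and $3^Vm^{-\epsilon V}\le2^{-V}$.

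For the third, group the terms of ${\bf W}(x,y)$ by the coordinates of $\mu$ other than $\mu_u$. If these have weight less than $D$, then $\mu_u$ ranges over all of $\Z_s$, and the group sums to zero because $\ell_u(y[x])\ne0$. If they have weight $D$, then $\mu_u=0$. These are exactly the terms of ${\bf W}_u(x,y)$.
\end{proof}

Write ${\bf W}*{\bf P}_n$ for the block matrix with blocks ${\bf W}(x,y)\,{\bf P}_n(e_x,f_y)$. By \eqref{eq:lin},
\[
{\bf W}\otimes{\bf\Omega}=\sum_n{\bf W}*{\bf P}_n .
\]
The nodes $\alpha,\beta$ lie in no $e_x\cap f_y$ and contribute zero. For $n=(u,\xi)$, a nonzero block requires $n\in e_x\cap f_y$, which implies $\ell_u(y[x])\ne0$. So ${\bf W}*{\bf P}_n={\bf W}_u*{\bf P}_n$ by Lemma \ref{lem:W}. This is a submatrix of ${\bf W}_u\otimes{\bf P}_n$. Taking ranks,
\[
2K\,m^{|\cA|}\le\sum_n2^{-V}m^{|\cA|}\cdot2\log_p|Q_n| .
\]
Since $K=\log_p|Q_0|$, we get $\log|Q_0|\le2^{-V}\sum_n\log|Q_n|$. With uniform storage this is $\lambda_0\le N2^{-V}$. Positivity of the CSS rate follows from Section \ref{sec:prelim}. \hfill\qed

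\subsection{Proof of Theorem \ref{thm:wheel}}\label{sec:wheel}

\paragraph{\it Component codes:} Fix a prime $q>N$. Let $b_2,\dots,b_N,c$ be independent and uniform in $\F_q$, and let the secret be $a=(b_2+\dots+b_N)/(N-1)$. For $j\in[0:N-4]$, code $j$ has shares
\[
Y_1=(b_2-a,\dots,b_{j+1}-a,\ c-a),\qquad
Y_i=\begin{cases}b_i,&2\le i\le j+1,\\(b_i,c),&j+2\le i\le N.\end{cases}
\]
Code $N-3$ does not use $c$, and has shares
\[
Y_1=(b_2-a,\dots,b_{N-1}-a),\qquad Y_i=b_i\quad(2\le i\le N).
\]
In this last code, $Y_1$ also determines $b_N-a$, because $\sum_{i=2}^N(b_i-a)=0$.

In every code, the secret is determined by $(Y_1,Y_i)$ for each $i\ge2$, and by $(Y_2,\dots,Y_N)$. Adding the same constant to $c$ and to all the $b_i$ shifts $a$ by that constant and fixes $Y_1$. So $Y_1$ is independent of $a$. Changing $b_i$ alone shifts $a$ arbitrarily and fixes all shares outside $\{1,i\}$. So those shares are also independent of $a$. The shares together determine all random symbols used. By Section \ref{sec:prelim}, each of these schemes gives a CSS code that stores one qudit.

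\paragraph{\it Space sharing:} Let $C^*$ be the minimum in \eqref{eq:wheel}. For $i\in[2:N-2]$, put $p_i=\max(0,\,2-\lambda_i/C^*)$. Since $C^*\le\lambda_2\le\dots\le\lambda_N$, we have $1\ge p_2\ge\dots\ge p_{N-2}\ge0$. Hence there is a random variable $J\in[0:N-3]$ with $\Pr(J\ge i-1)=p_i$. Store a fraction $\Pr(J=j)$ of the message with code $j$. The storage per message qudit is as follows.
\begin{enumerate}
\item Node $i\in[2:N-2]$ uses one qudit if $J\ge i-1$ and two otherwise. Its average is $2-p_i\le\lambda_i/C^*$.
\item Node $i\in\{N-1,N\}$ uses one qudit if $J=N-3$ and two otherwise. Its average is $2-p_{N-2}\le\lambda_{N-2}/C^*\le\lambda_i/C^*$.
\item Node $1$ uses $J+1$ qudits, with average $1+\sum_ip_i$. If every $p_i$ is zero, this is $1\le\lambda_1/C^*$. Otherwise let $k$ be the largest index with $p_k>0$. The average is then $2k-1-(\lambda_2+\dots+\lambda_k)/C^*$, which is at most $\lambda_1/C^*$ by the definition of $C^*$.
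\end{enumerate}
Approximating the fractions by rationals achieves every rate below $C^*$. The converse $C(\mathcal W_N)\le C^*$ is \cite[Theorem 4]{SJ}. \hfill\qed

\begin{remark}
For $N=5$, code $1$ has sizes $(2,1,2,2,2)$. It can replace the component code of those sizes printed in \cite{SJ}, in which the shares of nodes $3,4,5$ determine the secret although $\{1,2\}$ is a decoding set.
\end{remark}

\section{Discussion and Open Problems}

On the disjointness graphs, the superpolynomial cost of storage does not come from linearity. It is present in every code that can be updated without communication, and CSS codes are optimal among such codes up to a factor linear in $N$. Three questions remain.

\begin{enumerate}
\item Is the unrestricted capacity $C_u(\mathcal D_k)$ superpolynomially small? Locality enters through Lemma \ref{lem:partial}. If a gate needs communication, the part performed by $\cT$ is not defined, and we know of no substitute for it. A code of inverse polynomial rate for $\mathcal D_k$ could not be locally updatable, and it would beat every stabilizer code by a factor $N^{\Omega(\log N)}$.
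\item Can $C_u^{\rm loc}$ be exponentially small? A first case to settle is Definition \ref{def:nil} without the restrictions on exponent and nilpotency class, where the Lazard correspondence is not available.
\item How does the split bound degrade when a logical gate may use a limited amount of communication? A tradeoff between storage and communication would connect Theorem \ref{thm:disj} with the unrestricted problem.
\end{enumerate}

\end{document}
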